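\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bef}{\boldsymbol{f}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bD}{\mathsf{D}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\bH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\diver}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{Remarkno}{Remark}
\numberwithin{equation}{section}

\title[From chain kinetics to shear-thinning]{From chain kinetics to shear-thinning: the fast-reaction limit of viscosity models for concentrated polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

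\begin{document}

\begin{abstract}
We derive generalized Newtonian constitutive laws from the kinetics of polymer chains. We start from the incompressible Navier--Stokes equations with a viscosity that depends only on averages of the chain length distribution. This distribution evolves by polymerization and shear-induced fragmentation on a time scale $\eps$. In two and three dimensions, for large data and on arbitrary time intervals, we prove that weak solutions converge along subsequences, as $\eps\to0$, to weak solutions of the equations with a shear-dependent viscosity. For reversible coagulation and scission this holds for all data if and only if the equilibrium flow curve is nondecreasing. In general, we determine exactly the shear rates at which the limiting stress has to lie on that curve. For first-order re-formation of chains and a viscosity that is affine in the distribution, the limit holds for general fragmentation kernels with no condition on the flow curve. A further limit yields every shear-thinning power law and Herschel--Bulkley law with exponent $p>2d/(d+2)$.
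\end{abstract}

\maketitle

\section{Viscosity models and shear-thinning -- formulation of the problem}

A concentrated polymer solution becomes less viscous when it is sheared. Engineering models build this fact into the constitutive law, whereas structural models explain it: shear shortens the chains, and shorter chains offer less resistance to the flow. Our aim is to pass rigorously from the second description to the first. Both rest on the equations
\begin{equation}\label{NS}
\partial_t\bv+\diver(\bv\otimes\bv)-\diver\bS+\nabla q=\bef,\qquad \diver\bv=0
\end{equation}
in $Q:=(0,T)\times\Omega$, where $\Omega$ has dimension $d\in\{2,3\}$. Here $\bv$ is the velocity, $q$ the pressure, $\bef$ the body force and $\bS$ the viscous stress. We write $\bD\bv$ for the symmetric gradient and call $|\bD\bv|$ the shear rate.

\subsection{Viscosity models and generalized Newtonian fluids}
In a \emph{generalized Newtonian fluid}, $\bS$ is a given function of $\bD\bv$. For monotone laws of $p$-growth, global weak solutions exist when $p>\frac{2d}{d+2}$; see Diening, R\r{u}\v{z}i\v{c}ka \& Wolf \cite{DRW} and, for implicit laws, Bul\'i\v{c}ek, Gwiazda, M\'alek \& \'Swierczewska-Gwiazda \cite{BGMS}. In a \emph{viscosity model}, in the terminology of Bul\'i\v{c}ek, Gwiazda, S\"uli \& \'Swierczewska-Gwiazda \cite{BGSS}, the viscosity depends on an average of the distribution $\psi(t,x,r)$ of chains of length $r$. Global weak solutions of such a model were constructed in \cite{BGSS}. There the dependence of the viscosity on the shear rate is postulated, in addition to its dependence on $\psi$. We postulate no such dependence, and take the locally Newtonian law
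\begin{equation}\label{stress}
\bS=\nu(\tilde\psi)\,\bD\bv,\qquad \tilde\psi(t,x):=\int_0^\infty\gamma(r)\psi(t,x,r)\dd r .
\end{equation}
The standard example is Flory's law \cite{Flory}, in which $\ln\nu$ is an affine function of the square root of the weight-averaged chain length.

The formal link between the two descriptions goes back to Moore \cite{Moore} and Cross \cite{Cross}; see also \cite{MW}. If the kinetics are fast, one replaces $\psi$ by the equilibrium that belongs to the local shear rate, and \eqref{stress} becomes a generalized Newtonian law. This presupposes that the shear rate varies slowly on the kinetic time scale. For weak solutions, however, $\bD\bv$ is merely bounded in $L^2(Q)$. It may oscillate as fast as the chains react, and the resulting oscillations of the viscosity act back on the flow. We shall see that the formal argument can in fact give the wrong answer.

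The rigorous results known to us concern other situations. Carrillo, Desvillettes \& Fellner \cite{CDF} studied the fast-reaction limit of a coagulation-fragmentation equation with diffusion, without a fluid. Benoit, He, Le Bris \& Leli\`evre \cite{BHLL} analysed the long-time behaviour of a one-dimensional flow with a scalar structure variable. In the small relaxation time limits of Molinet \& Talhouk \cite{MT} and Bresch \& Prange \cite{BP} for viscoelastic models, the limiting fluid is Newtonian. We know of no earlier derivation of a nonlinear viscosity law from chain length kinetics for multidimensional flows with large data.

\subsection{Polymerization models}
Write $M_j(\psi):=\int_0^\infty r^j\psi\dd r$. Then $N:=M_0(\psi)$ is the number density of the chains and $m:=M_1(\psi)$ is their mass density. We consider two mass-conserving kinetic operators $\mathcal Q(\psi,s)$, where $s\ge0$ stands for the shear rate.

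\emph{Model I: reversible coagulation and scission.} Any two chains join at a constant rate, and every bond breaks at a rate $k(s)$:
\begin{equation}\label{modelI}
\mathcal Q(\psi,s):=\int_0^r\psi(r-\tilde r)\psi(\tilde r)\dd\tilde r-2N\psi+k(s)F_0\psi,\qquad F_0\psi:=2\int_r^\infty\psi(\tilde r)\dd\tilde r-r\psi .
\end{equation}
For constant $k$ this is the model of Aizenman \& Bak \cite{AB}, which underlies Cates' theory of living polymers \cite{Cates}. The daughter distribution is the uniform one used in \cite{BGSS}, where coupling the flow to coagulation between chains is proposed as a further problem. The equilibrium with mass $m$ is
\[
\Psi(m,s)(r):=k(s)\,{\rm e}^{-r\sqrt{k(s)/m}} .
\]

\emph{Model II: general fragmentation and first-order re-formation.} Chains break at a rate proportional to $s$, and the distribution at rest, $m\psi_*$, is restored at unit rate:
\begin{equation}\label{modelII}
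\mathcal Q(\psi,s):=m\psi_*-\psi+sF\psi,\qquad F\psi:=-\beta(r)\psi+2\int_r^\infty\beta(\tilde r)\kappa(r,\tilde r)\psi(\tilde r)\dd\tilde r .
\end{equation}
This is Moore's kinetics with a full spectrum of lengths. Its moment equations do not close in general. The equilibrium is $\Psi(m,s):=m\int_0^\infty{\rm e}^{-a}{\rm e}^{asF}\psi_*\dd a$.

In both cases we define the effective viscosity, the \emph{flow curve} and the effective stress by
\begin{equation}\label{eff}
\nu_*(m,s):=\nu\Big(\int_0^\infty\gamma\,\Psi(m,s)\dd r\Big),\qquad \sigma(m,s):=s\,\nu_*(m,s),\qquad \bS_*(m,\bD):=\nu_*(m,|\bD|)\bD .
\end{equation}

\subsection{The complete model}
Let $\Omega$ be either the torus $(\R/\mathbb Z)^d$, or a bounded Lipschitz domain on whose boundary $\bv=0$. For $\eps\in(0,1]$ we couple \eqref{NS} and \eqref{stress} to
\begin{equation}\label{kin}
\partial_t\psi+\bv\cdot\nabla_x\psi=\frac1\eps\,\mathcal Q(\psi,|\bD\bv|),\qquad \psi(0)=\psi_0^\eps,\qquad \bv(0)=\bv_0^\eps .
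\end{equation}
We call this problem (P$_\eps$). In contrast with \cite{BGSS}, there is no separate population of monomers and the chains do not diffuse. The formal limit is
\begin{equation}\label{limit}
\begin{split}
&\partial_t\bv+\diver(\bv\otimes\bv)-\diver\bS_*(m,\bD\bv)+\nabla q=\bef,\qquad \diver\bv=0,\\
&\partial_tm+\bv\cdot\nabla m=0,\qquad \bv(0)=\bv_0,\qquad m(0)=m_0 .
\end{split}
\end{equation}

\subsection{Assumptions on the parameters}
Let $H$ and $V_p$ be the closures, in $L^2$ and in $W^{1,p}$, of the smooth solenoidal fields with compact support in $\Omega$. Let $K\ge1$ be an arbitrary constant. We always assume (A1), together with (A2) for Model I and (A3) for Model II.
\begin{itemize}
\item[(A1)] $\bv_0^\eps\to\bv_0$ in $H$, and $\bef\in L^2(0,T;V_2^*)$. Moreover, $\psi_0^\eps\ge0$ and $M_1(\psi_0^\eps)=m_0$, where $m_0$ is a measurable function with $K^{-1}\le m_0\le K$.
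\item[(A2)] $k(s)=k_0+k_1s^n$ with $k_0,k_1>0$ and $1\le n<2$. The weight $\gamma=(\gamma_1,\dots,\gamma_J)$ is continuous on $[0,\infty)$, and $0<\gamma_j(r)\le K(1+r^2)$ for $r>0$. The viscosity $\nu:(0,\infty)^J\to[K^{-1},K]$ is locally Lipschitz. Finally, $M_0(\psi_0^\eps)+M_3(\psi_0^\eps)\le K$ a.e.\ in $\Omega$.
\item[(A3)] $\beta:(0,\infty)\to[0,\infty)$ is nondecreasing, and $\kappa\ge0$ is measurable with $2\int_0^{\tilde r}r\kappa(r,\tilde r)\dd r=\tilde r$. We have $\nu(\tilde\psi)=\nu_s+\tilde\psi$ with $\nu_s>0$, and $\gamma(r)=r\omega(r)$ with $\omega\ge0$ nondecreasing. Finally, $\psi_*\ge0$, $M_1(\psi_*)=1$, $\int_0^\infty(1+\beta)\gamma\psi_*\dd r<\infty$ and $\psi_0^\eps=m_0\psi_*$. For this model we set $n:=1$.
\end{itemize}
Vector weights are allowed in (A2) so that $\nu$ may depend on the weight-averaged length $M_2/M_1$. By Lemma~\ref{L-mom} below, this length stays bounded, with a bound that does not involve $\nu$. Laws such as Flory's can therefore be cut off outside the attained range, and are covered by (A2). In Model I the initial distribution need not be close to an equilibrium, and it may oscillate arbitrarily as $\eps\to0$.

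\subsection{The main results}
A field $\bv\in L^2(0,T;V_2)$ has a unique measure-preserving flow $X(t,y)$ in the sense of DiPerna \& Lions \cite{DL}. A \emph{weak solution} of (P$_\eps$) is a pair $(\bv,\psi)$ with the following properties. The velocity belongs to $\mathcal C_{\rm weak}([0,T];H)\cap L^2(0,T;V_2)$ and attains its initial value. It satisfies \eqref{NS}, \eqref{stress} against smooth, compactly supported solenoidal test functions, and
\begin{equation}\label{energy}
\frac12\|\bv(t)\|_2^2+\int_0^t\!\!\int_\Omega\bS:\bD\bv\dd x\dd t'\le\frac12\|\bv(0)\|_2^2+\int_0^t\langle\bef,\bv\rangle\dd t'\qquad\text{for all }t\in[0,T].
\end{equation}
For a.e.\ $y$, the function $t\mapsto\psi(t,X(t,y),\cdot)$ is the mild solution of \eqref{kin} along the trajectory $X(\cdot,y)$; this solution is described in Section~\ref{S-apriori}. Weak solutions of \eqref{limit} are defined in the same way, with $\bS=\bS_*(m,\bD\bv)$ and $m(t,X(t,y))=m_0(y)$.

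We call a shear rate $b\ge0$ \emph{stable} for the mass density $m$ if
\begin{equation}\label{stable}
\big(\sigma(m,s)-\sigma(m,b)\big)(s-b)\ge0\qquad\text{for all }s\ge0 .
\end{equation}
All shear rates are stable exactly when $\sigma(m,\cdot)$ is nondecreasing.

\begin{Theorem}\label{T1}
Consider Model I or Model II under the above assumptions, and let $T\in(0,\infty)$. For every $\eps$, problem {\rm(P$_\eps$)} has a weak solution. Let $(\bv^\eps,\psi^\eps)$ be any weak solutions, with stresses $\bS^\eps$ and mass densities $m^\eps$. Every sequence $\eps\to0_+$ has a subsequence along which
\begin{equation}\label{basic}
\bv^\eps\to\bv\quad\text{and}\quad m^\eps\to m\quad\text{strongly in }L^2(Q),\qquad \bD\bv^\eps\rightharpoonup\bD\bv\quad\text{weakly in }L^2(Q),
\end{equation}
and the following statements hold for all $\ell\in[1,2)$.
\begin{itemize}
\item[(i)] Let $Q_{\rm st}$ be the set of points of $Q$ at which $|\bD\bv|$ is stable for $m$. Then
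\[
\bS^\eps\to\bS_*(m,\bD\bv)\qquad\text{strongly in }L^\ell(Q_{\rm st}).
\]
\item[(ii)] If $\sigma(m,\cdot)$ is nondecreasing for every $m$ in the essential range of $m_0$, then $(\bv,m)$ is a weak solution of \eqref{limit}.
\item[(iii)] If these flow curves are strictly increasing, then also $\bD\bv^\eps\to\bD\bv$ and $\nu(\tilde\psi^\eps)\to\nu_*(m,|\bD\bv|)$ strongly in $L^\ell(Q)$.
\end{itemize}
In Model II the flow curves are always strictly increasing.
\end{Theorem}

The restriction to stable shear rates cannot be relaxed at any value of the shear rate.

\begin{Theorem}\label{T2}
Consider Model I on the torus, with constant $m_0$, and let $b$ be a shear rate that is not stable for $m_0$. Then there are data satisfying {\rm(A1)} and {\rm(A2)}, possibly with a larger $K$, and stationary weak solutions of {\rm(P$_\eps$)} for which \eqref{basic} holds and $|\bD\bv|=b$ a.e. Their stresses converge to a limit that differs from $\bS_*(m_0,\bD\bv)$ a.e., and $(\bv,m_0)$ does not solve \eqref{limit}.
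\end{Theorem}

Here are some examples. Take Model I with $m_0\equiv1$ and $\gamma(r)=r^2$. Then $\tilde\psi$ is the weight-averaged length, and its equilibrium value is $2k(s)^{-1/2}$. The affine law $\nu=\nu_s+c\tilde\psi$, with $\nu_s,c>0$, gives the Carreau--Yasuda viscosity
\[
\nu_*(s)=\nu_s+2c\,(k_0+k_1s^n)^{-1/2}.
\]
The law $\nu=\nu_s+c\tilde\psi^2$ with $n=1$ gives the Cross viscosity $\nu_s+4c/(k_0+k_1s)$. Both flow curves are strictly increasing. For Flory's law $\nu=\nu_s\exp(c\,\tilde\psi^{1/2})$ with $n=1$, the minimum of $s\sigma'/\sigma$ is attained at $s=4k_0/k_1$ and equals $1-5^{-5/4}\ln(\nu_*(0)/\nu_s)$. On the torus, a Flory fluid thus has the limit \eqref{limit} for all data if and only if
\[
\nu_*(0)/\nu_s\le\exp(5^{5/4}).
\]

The singular laws are obtained by also removing the solvent viscosity and the scission at rest.

\begin{Theorem}\label{T3}
Let $\tau\ge0$, $\frac{2d}{d+2}<p<2$ and $\alpha:=2(2-p)$. For $\delta\in(0,1)$ consider Model I with
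\[
\gamma(r)=r^2,\qquad k(s)=4(\delta+s),\qquad \nu(\tilde\psi)=\delta+\tilde\psi^{\alpha}+\tau\tilde\psi^2 .
\]
Fix $\bv_0\in H$, $\bef\in L^2(Q)^d$, and $\psi_0\ge0$ with $M_1(\psi_0)\equiv1$ and $M_0(\psi_0)+M_3(\psi_0)\in L^\infty(\Omega)$. There is a function $\eps_0(\delta)>0$ with the following property. Let $\delta_j\to0$ and $\eps_j\le\eps_0(\delta_j)$, and let $\bv^j$ be the velocities of any corresponding weak solutions. Then a subsequence converges in $L^2(Q)$ to a solution $\bv\in\mathcal C_{\rm weak}([0,T];H)\cap L^p(0,T;V_p)$ of \eqref{NS}, with $\bv(0)=\bv_0$ and
\begin{equation}\label{HB}
\bS=|\bD\bv|^{p-2}\bD\bv+\tau\frac{\bD\bv}{|\bD\bv|}\quad\text{where }\bD\bv\ne0,\qquad |\bS|\le\tau\quad\text{where }\bD\bv=0 .
\end{equation}
\end{Theorem}

For instance, a viscosity proportional to the weight-averaged length produces the power law with $p=3/2$. A term proportional to the square of that length produces a yield stress.

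The proof of Theorem~\ref{T1} does not start by showing that $\psi^\eps$ is close to the local equilibrium. We first show that the relation between the \emph{history} of the shear rate and the stress is monotone on average, however fast the shear rate oscillates. In Model I this follows from a slow manifold that attracts uniformly in the history, together with a conditional form of Jensen's inequality. In Model II it follows from a convexity inequality in which accumulated strain replaces time. The momentum equation supplies the opposite inequality, and we then analyse the case of equality.

\section{Analytical framework}

We use Young measures in the following standard form; see \cite{Ball}. A sequence $(U^j)$ that is bounded in $L^1(Q)$ has a subsequence that generates probability measures, indexed by $(t,x)\in Q$. We denote expectation with respect to them by $\E$, and suppress $(t,x)$. If $\varphi$ is a Carath\'eodory function and $\varphi(\cdot,U^j)$ is equi-integrable, then $\varphi(\cdot,U^j)\rightharpoonup\E\varphi$ in $L^1(Q)$. If $\varphi\ge0$, then $\int\E\varphi\le\liminf_j\int\varphi(\cdot,U^j)$. On any set where the measures are Dirac masses, $U^j$ converges in measure.

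Given a flow $X$, we write $\varphi^\sharp(t,y):=\varphi(t,X(t,y))$. The map $\varphi\mapsto\varphi^\sharp$ is unitary on $L^2(Q)$. Suppose that $\bv^j$ is bounded in $L^2(0,T;V_2)$ and that $\bv^j\to\bv$ in $L^2(Q)$. Then the flows and their inverses converge in measure \cite{DL}, so the associated unitary maps and their adjoints converge strongly. Consequently,
\begin{equation}\label{flows}
\varphi^j\to\varphi\ \text{weakly (strongly) in }L^2(Q)\quad\Longleftrightarrow\quad(\varphi^j)^\sharp\to\varphi^\sharp\ \text{weakly (strongly) in }L^2(Q).
\end{equation}
Here and below, each quantity is composed with the flow that carries the same index.

Weak solutions need not satisfy the energy equality. As a substitute we use the solenoidal Lipschitz truncation of Breit, Diening \& Schwarzacher \cite[Theorem 2.2 and Corollary 2.4]{BDS}. The planar case follows from the three-dimensional one by adding a dummy variable.

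\begin{Lemma}\label{L-BDS}
Let $Q_0=I\times B$, where $I$ is an interval and $B$ is a ball. Let $1<p<\infty$ and $1<\ell<\min(p,p')$. Let $\bu^j$ be solenoidal and bounded in $L^\infty(I;L^\ell(B))$, with $\bu^j\rightharpoonup0$ in $L^p(I;W^{1,p}(B))$ and $\bu^j\to0$ in $L^\ell(Q_0)$. Suppose that $\partial_t\bu^j=\diver(\bH^j+\bG^j)$ against solenoidal test functions, where $\bH^j\rightharpoonup0$ in $L^{p'}(Q_0)$ and $\bG^j\to0$ in $L^\ell(Q_0)$. Let $\zeta\in C_c^\infty(\frac16Q_0)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $\frac18Q_0$. Then there are a constant $c$ and sets $O_{j,i}$ such that, for all large $i$,
\[
\limsup_{j\to\infty}|O_{j,i}|\le c\,2^{-i},\qquad \limsup_{j\to\infty}\Big|\int_{Q_0\setminus O_{j,i}}\zeta\,\bH^j:\nabla\bu^j\dd x\dd t\Big|\le c\,2^{-i/p}.
\]
\end{Lemma}

The next lemma is a familiar consequence. What matters for us is that it requires no constitutive relation.

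\begin{Lemma}\label{L-divcurl}
Let $1<p<\infty$, and let $\bv^j$ be bounded in $L^\infty(0,T;H)\cap L^p(0,T;V_p)$, with $\bv^j\to\bv$ in $L^2(Q)$. Suppose that
\[
\partial_t\bv^j-\diver(\bS^j+\bG^j)=\bef
\]
against solenoidal test functions. Here $\bG^j$ converges strongly in $L^\ell(Q)$ for some $\ell>1$, while $\bS^j$ is symmetric, bounded in $L^{p'}(Q)$, and satisfies $\bS^j:\bD\bv^j\ge0$. Then any Young measure generated by $(\bD\bv^j,\bS^j)$, with variables $(\bD,\bS)$, satisfies
\begin{equation}\label{divcurl}
\E\big[\bS:(\bD-\bD\bv)\big]\le0\qquad\text{a.e. in }Q .
\end{equation}
\end{Lemma}

\begin{proof}
We have $\E\bD=\bD\bv$ and $\bS^j\rightharpoonup\overline\bS:=\E\bS$ in $L^{p'}(Q)$. Put
\[
h^j:=(\bS^j-\overline\bS):(\bD\bv^j-\bD\bv),\qquad h:=(\bS-\overline\bS):(\bD-\bD\bv).
\]
Since $\bS^j:\bD\bv^j\ge0$, the negative parts of $h^j$ are equi-integrable. Hence $\min(h^j,L)\rightharpoonup\E\min(h,L)$ in $L^1(Q)$ for each $L>0$. Also $\E h\in L^1(Q)$. Apply Lemma~\ref{L-BDS} to $\bv^j-\bv$ on a cylinder $Q_0\Subset Q$, decreasing $\ell$ if necessary. Then
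\[
\int\zeta\min(h^j,L)\dd x\dd t\le\int_{Q_0\setminus O_{j,i}}\zeta h^j\dd x\dd t+L|O_{j,i}| .
\]
Letting $j$, $i$ and $L$ tend to infinity, in this order, gives $\int\zeta\,\E h\dd x\dd t\le0$. We shrink $Q_0$ to a Lebesgue point of $\E h$ and obtain $\E h\le0$, which is \eqref{divcurl}.
\end{proof}

\section{Uniform a priori estimates}\label{S-apriori}

In this section we work along a single trajectory. We are given a nonnegative history $s\in L^n(0,T)$, and we study
\begin{equation}\label{ode}
\eps\,\partial_t\psi=\mathcal Q(\psi,s(t)),\qquad\psi(0)=\psi_0,\qquad M_1(\psi_0)=m\in[K^{-1},K],
\end{equation}
with $\psi_0$ as in (A2) or (A3). The resulting viscosity is denoted by $\mathcal N[s](t):=\nu(\tilde\psi(t))$. No regularity of $s$ is assumed.

We begin with Model I, and set $\|\psi\|_{(j)}:=\int_0^\infty(1+r^j)|\psi|\dd r$.

\begin{Lemma}[Moments in Model I]\label{L-mom}
Problem \eqref{ode} has a unique mild solution that is continuous in $\|\cdot\|_{(3)}$. It is nonnegative, $M_1(\psi)\equiv m$, and
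\begin{equation}\label{Ricc}
\eps N'=k(s)m-N^2,\qquad M_2(\psi)+M_3(\psi)\le C,\qquad N\ge C^{-1}.
\end{equation}
The constant $C$ depends only on $k_0$ and on the bounds for the initial moments.
\end{Lemma}

\begin{proof}
The operator $F_0$ generates the positive semigroup \cite{ZM}
\[
{\rm e}^{\theta F_0}\psi={\rm e}^{-\theta r}\Big(\psi+\int_r^\infty\big(2\theta+\theta^2(\tilde r-r)\big)\psi(\tilde r)\dd\tilde r\Big).
\]
On nonnegative functions it preserves $M_1$, increases $M_0$ by $\theta M_1$, and does not increase $M_j$ for $j\ge1$. Its norm in $\|\cdot\|_{(j)}$ is therefore at most $1+\theta$. The coagulation term is a bounded quadratic map in these norms. Picard iteration in Duhamel's formula, with $\theta=\eps^{-1}\int k(s)\dd t$, gives a unique local solution. Treating $-2N\psi$ by a scalar integrating factor shows that it is nonnegative.

Taking moments yields $M_1\equiv m$ and the equation for $N$. By the Cauchy--Schwarz inequality it also yields
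\[
\eps M_2'=2m^2-\frac k3M_3\le2m^2-\frac{k_0M_2^2}{3m},\qquad \eps M_3'=6mM_2-\frac k2M_4\le6mM_2-\frac{k_0M_3^2}{2M_2}.
\]
These inequalities bound $M_2$, and then $M_3$, independently of $s$ and $\eps$. The second computation is made for data with a finite fourth moment, and the bound extends by density. The solution is thus global. Finally, $N\ge m^2/M_2$.
\end{proof}

Let $E_{m,N}(r):=\frac{N^2}{m}{\rm e}^{-Nr/m}$ be the exponential distribution with mass $m$ and number density $N$. Observe that
\begin{equation}\label{EPsi}
E_{m,N}=\Psi(m,z)\qquad\text{whenever }N^2=k(z)\,m .
\end{equation}
A rough history can keep $\psi$ far from $\Psi(m,s(t))$. It cannot keep $\psi$ away from the family of exponentials.

\begin{Lemma}[Slow manifold in Model I]\label{L-slow}
For all $t_0>0$ and $L>0$,
\[
\sup\Big|\int_0^\infty\gamma\,\big(\psi(t)-E_{m,N(t)}\big)\dd r\Big|\to0\qquad\text{as }\eps\to0_+ .
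\]
The supremum is taken over all histories $s$, all admissible initial data, and all $t\in[t_0,T]$ with $N(t)\le L$.
\end{Lemma}

\begin{proof}
As is customary for constant kernels, we use a Laplace transform. For $\rho>0$ put
\[
\phi_\rho(r):=\frac{{\rm e}^{-\rho r}-1+\rho r}{\rho^2}=\int_0^\infty(r-u)_+{\rm e}^{-\rho u}\dd u,\qquad \Phi(t,\rho):=\int_0^\infty\phi_\rho\,\psi(t)\dd r .
\]
Then $0\le\Phi\le m/\rho$. The adjoint of $F_0$ is $F_0^*\phi=2\int_0^r\phi-r\phi$. It maps $(r-u)_+$ to $-u(r-u)_+$, and so $F_0^*\phi_\rho=\partial_\rho\phi_\rho$. Moreover,
\[
\phi_\rho(r+\tilde r)-\phi_\rho(r)-\phi_\rho(\tilde r)=\rho^{-2}(1-{\rm e}^{-\rho r})(1-{\rm e}^{-\rho\tilde r}).
\]
It follows that
\begin{equation}\label{Lap}
\eps\,\partial_t\Phi-k(s)\,\partial_\rho\Phi=(m-\rho\Phi)^2 .
\end{equation}
The transform of $E_{m,N(t)}$ is $\Phi_e=m/(\rho+N(t)/m)$. By \eqref{Ricc}, it solves \eqref{Lap} as well. The difference $W:=\Phi-\Phi_e$ therefore satisfies
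\[
\eps\,\partial_tW-k(s)\,\partial_\rho W=-\rho\,(2m-\rho\Phi-\rho\Phi_e)\,W,
\]
and the bracket is nonnegative. Thus $|W|$ does not increase along characteristics, and
\begin{equation}\label{Wbound}
|W(t,\rho)|\le\Big|W\Big(0,\rho+\frac1\eps\int_0^tk(s)\dd t'\Big)\Big|\le\frac{m\eps}{k_0t}.
\end{equation}

Now take any sequence $\eps\to0_+$, together with histories, data and times as in the statement. Along a subsequence, $m\to\bar m>0$ and $N(t)\to\bar N>0$. We have $\int{\rm e}^{-\rho r}\psi\dd r=N-\rho m+\rho^2\Phi$. By \eqref{Wbound}, the Laplace transforms of $\psi(t)$ converge to that of $E_{\bar m,\bar N}$ for all $\rho\ge0$. By the continuity theorem, $\psi(t)\dd r\to E_{\bar m,\bar N}\dd r$ against bounded continuous functions on $[0,\infty)$. The bound on $M_3$ extends this convergence to the weight $\gamma$. The same convergence holds for $E_{m,N(t)}$, and the claim follows.
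\end{proof}

We turn to Model II. If $\psi\ge0$ and $M_1(\psi)=1$, then $r\,{\rm e}^{\theta F}\psi$ is the law at time $\theta$ of a jump process $R_\theta$ with initial law $r\psi$. This process is the length of the chain that contains a tagged monomer. It leaves $\tilde r$ at rate $\beta(\tilde r)$, and its new position has density $2r\kappa(r,\tilde r)/\tilde r$ on $(0,\tilde r)$. The jumps go downward and $\beta$ is nondecreasing, so the jump rate never exceeds $\beta(R_0)$. In particular, the process does not explode. For $\psi=\psi_*$ we define
\[
g(\theta):=\int_0^\infty\gamma\,{\rm e}^{\theta F}\psi_*\dd r,
\]
which is the mean of $\omega(R_\theta)$. Hence $g$ is nonnegative and nonincreasing. It is also Lipschitz, with constant at most $\int\beta\gamma\psi_*\dd r$, because each jump changes $\omega(R_\theta)$ by at most $\omega(R_0)$.

Extend $s$ by zero to $t<0$. Duhamel's formula for \eqref{ode} reads
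\[
\psi(t)=m\int_0^\infty{\rm e}^{-a}\,{\rm e}^{\Gamma(t,a)F}\psi_*\dd a,\qquad \Gamma(t,a):=\int_0^as(t-\eps u)\dd u .
\]
Therefore
\begin{equation}\label{lambda}
\mathcal N[s]=\nu_s+m\lambda[s],\qquad \lambda[s](t):=\int_0^\infty{\rm e}^{-a}g(\Gamma(t,a))\dd a\in[0,g(0)] .
\end{equation}
The same formula defines $\lambda[s]$ for any nonnegative history on $(-\infty,T)$. A constant history $b$ gives $\lambda_*(b):=\int_0^\infty{\rm e}^{-a}g(ab)\dd a$, and $\nu_*(m,b)=\nu_s+m\lambda_*(b)$. The function
\[
b\lambda_*(b)=\int_0^\infty{\rm e}^{-\theta/b}g(\theta)\dd\theta
\]
is nondecreasing. Thus the flow curves of Model II are strictly increasing, as asserted in Theorem~\ref{T1}.

The next lemma extends this monotonicity from constant histories to arbitrary ones. In the language of systems theory \cite{Willems}, it is a dissipation inequality relative to every equilibrium.

\begin{Lemma}[Monotonicity on average in Model II]\label{L-pass}
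Let $L\ge1$ and $b\ge0$. There is a function $\varrho(\eps)$, tending to $0$ as $\eps\to0_+$, such that
\[
\int_{t_1}^{t_2}\big(\lambda[s]\,s-\lambda_*(b)\,b\big)(s-b)\dd t\ge-\varrho(\eps)
\]
for all measurable $s:(-\infty,T)\to[L^{-1},L]$ and all $0\le t_1<t_2\le T$.
\end{Lemma}

\begin{proof}
The integrand is linear in $g$, and $g=\int\mathbf 1_{[0,\theta)}\dd\mu(\theta)$ for a finite positive measure $\mu$ on $(0,\infty]$. When $g$ is replaced by $\mathbf 1_{[0,\theta)}$, the integral is bounded in modulus by $T(L+b)^2$. By dominated convergence, it suffices to bound it from below by $-C(\theta,L,b)\,\eps$ for each fixed $\theta$. For $\theta=\infty$ the integrand is $(s-b)^2$. For $\theta<\infty$ we divide $t$ by $\eps$, and $s$ and $b$ by $\theta$. We may then assume that $\eps=\theta=1$, with a new $L$, and we need a lower bound that is independent of $t_1$ and $t_2$.

We use the accumulated strain $\vartheta=\int_0^ts\dd t'$ as the independent variable and put $w(\vartheta):=1/s$, so that $\dd t=w\dd\vartheta$. The time that was needed to accumulate the last unit of strain is
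\[
\bar w(\vartheta):=\int_{\vartheta-1}^{\vartheta}w\dd\vartheta'\in[L^{-1},L].
\]
Hence $\lambda[s]=h(\bar w)$, where $h(u):=1-{\rm e}^{-u}$. Let $c:=\lambda_*(b)b=b\,h(1/b)$, with $c=0$ if $b=0$. The integral to be estimated is
\[
\int_{\vartheta_1}^{\vartheta_2}P(\bar w,w)\dd\vartheta,\qquad P(\bar w,w):=\Big(\frac{h(\bar w)}{w}-c\Big)(1-bw).
\]
Since $h(u)/u$ is decreasing, $P(\bar w,\bar w)\ge0$. Define
\[
U(u):=\int_u^1\frac{h(u')}{u'^2}\dd u'+cbu .
\]
This function is convex, because $h(u)/u^2$ is decreasing. Since $h$ is increasing, we have, whichever of $w$ and $\bar w$ is larger,
\[
P(\bar w,w)-P(\bar w,\bar w)=\int_w^{\bar w}\frac{h(\bar w)}{u^2}\dd u+cb(w-\bar w)\ge U(w)-U(\bar w).
\]
Jensen's inequality now gives
\[
P(\bar w,w)\ge U(w(\vartheta))-\int_{\vartheta-1}^\vartheta U(w)\dd\vartheta'=\frac{\rm d}{{\rm d}\vartheta}\int_{\vartheta-1}^\vartheta(1-\vartheta+\vartheta')\,U(w(\vartheta'))\dd\vartheta' .
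\]
The last integral is bounded in modulus by $\frac12\max_{[1/L,L]}|U|$. Integration over $(\vartheta_1,\vartheta_2)$ completes the proof.
\end{proof}

Our final estimate is used only for the existence of solutions, with $\eps$ fixed.

\begin{Lemma}[Dependence on the history]\label{L-lip}
In either model, fix $\eps$, $\psi_0$ and $s\in L^n(0,T)$. There is a constant $C_s$ such that, for all histories $\hat s$ and all $t\in[0,T]$,
\[
\big|\mathcal N[\hat s](t)-\mathcal N[s](t)\big|\le C_s\|\hat s-s\|_{L^n(0,t)} .
\]
\end{Lemma}

\begin{proof}
For Model II this follows from \eqref{lambda} and the Lipschitz continuity of $g$. For Model I we may assume that $\|\hat s-s\|_{L^n(0,t)}$ is small, because $\nu$ is bounded. By H\"older's inequality,
\[
\int_0^t|k(\hat s)-k(s)|\dd t'\le C\|\hat s-s\|_{L^n(0,t)} .
\]
By \eqref{Ricc}, both solutions $\psi$ and $\hat\psi$ are then bounded in $\|\cdot\|_{(3)}$ on $[0,t]$. The function $\hat\psi$ solves the equation for $\psi$ with the additional source $(k(\hat s)-k(s))F_0\hat\psi$, and $\|F_0\hat\psi\|_{(2)}\le C$. Duhamel's formula and Gronwall's lemma give
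\[
\|\hat\psi(t)-\psi(t)\|_{(2)}\le C\|\hat s-s\|_{L^n(0,t)} .
\]
It remains to note that $\nu$ is Lipschitz in a neighbourhood of the compact set $\tilde\psi([0,T])\subset(0,\infty)^J$.
\end{proof}

\section{Proof of the main Theorems}

In both models the viscosity lies between two positive constants that do not depend on the history. The energy inequality and Korn's inequality therefore bound the velocities in
\[
L^\infty(0,T;H)\cap L^2(0,T;V_2)\subset L^{10/3}(Q)^d,
\]
and the stresses in $L^2(Q)$. By the Aubin--Lions lemma, any sequence of such velocities has a subsequence that converges in $L^3(Q)$ and in $\mathcal C_{\rm weak}([0,T];H)$. The convective terms then converge in $L^{3/2}(Q)$. Hence \eqref{flows} and Lemma~\ref{L-divcurl}, with $p=2$, apply in the next three subsections. We do not relabel subsequences.

\subsection{Existence of a solution for fixed $\eps$}
We show that oscillations of the viscosity cannot be created along trajectories. This strategy was used for polymeric flows by Lions \& Masmoudi \cite{LM} and Masmoudi \cite{Masmoudi}.

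For $\bu\in L^2(0,T;V_2)$, let $\mathcal V[\bu]$ be the viscosity field obtained by solving \eqref{kin} along the flow of $\bu$. That is,
\[
\mathcal V[\bu]^\sharp(\cdot,y)=\mathcal N\big[\,|\bD\bu|^\sharp(\cdot,y)\big],
\]
with initial distribution $\psi_0^\eps(y)$. For $h>0$ we solve \eqref{NS} with the delayed stress
\[
\bS^h=\nu^h\bD\bv^h,\qquad \nu^h(t,x):=\mathcal V[\bv^h]\big((t-h)_+,x\big).
\]
On each interval $[jh,(j+1)h]$ the coefficient $\nu^h$ is known from the earlier intervals. Galerkin's method thus gives, step by step, a solution $\bv^h$ that satisfies \eqref{energy}. Let $\bv$ be a limit as $h\to0$. Put $\bar\nu:=\mathcal V[\bv]$ and $\bet:=\bD\bv$. Using the Young measure of $(\bD\bv^h,\nu^h)$, define
\[
A:=\E|\nu-\bar\nu|^2,\qquad B:=\E|\bD-\bet|^2 .
\]
By \eqref{divcurl} and $\E\bD=\bet$,
\[
\E\big[\nu|\bD-\bet|^2\big]\le-\E\big[(\nu-\bar\nu)\,\bet:(\bD-\bet)\big]\le|\bet|\sqrt{AB},\qquad\text{and so}\qquad B\le C|\bet|^2A .
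\]

Translation in time by $h$ does not affect weak limits. Hence $A$ is also the weak limit of $|\mathcal V[\bv^h]-\bar\nu|^2$. Put $\bxi^h:=(\bD\bv^h)^\sharp$ and $\bxi:=\bet^\sharp$. By \eqref{flows}, for every $L>0$,
\[
\big|\mathcal N[|\bxi^h|]-\mathcal N[|\bxi|]\big|^2\rightharpoonup A^\sharp,\qquad \min(|\bxi^h-\bxi|,L)^2\rightharpoonup\big(\E\min(|\bD-\bet|,L)^2\big)^\sharp\le B^\sharp .
\]
Let $\Omega_c$ be the set of those $y$ for which Lemma~\ref{L-lip} holds for $s=|\bxi(\cdot,y)|$ with $C_s\le c$. Since $\mathcal N$ is bounded and $n<2$, on $\Omega_c$ we have
\[
\big|\mathcal N[|\bxi^h|](t)-\mathcal N[|\bxi|](t)\big|^2\le C\int_0^t\min(|\bxi^h-\bxi|,L)^2\dd t'+C\int_0^T|\bxi^h-\bxi|^n\mathbf 1_{\{|\bxi^h-\bxi|>L\}}\dd t' .
\]
The integral of the last term over $\Omega$ is at most $CL^{n-2}$. Letting $h\to0$ and then $L\to\infty$, we find
\[
A^\sharp(t,y)\le C\int_0^tB^\sharp(t',y)\dd t'\le C\int_0^t|\bxi(t',y)|^2A^\sharp(t',y)\dd t'\qquad\text{a.e. in }(0,T)\times\Omega_c .
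\]
The function $A$ is bounded, and $\bxi(\cdot,y)\in L^2(0,T)$ for a.e.\ $y$. Gronwall's lemma gives $A^\sharp=0$ on $(0,T)\times\Omega_c$. The sets $\Omega_c$ exhaust $\Omega$ up to a null set, so $\nu^h\to\mathcal V[\bv]$ in $L^2(Q)$. We can now pass to the limit in the momentum equation and, by weak lower semicontinuity, in \eqref{energy}. Thus $\bv$, together with the solution $\psi$ of \eqref{kin} along its flow, is a weak solution of (P$_\eps$).

\subsection{The limit $\eps\to0_+$ in Model I}\label{S-I}
Since $(m^\eps)^\sharp=m_0$, the convergences \eqref{basic} follow from the bounds above and \eqref{flows}, and $m^\sharp=m_0$.

\emph{Step 1: the Young measure.} Integrating \eqref{Ricc} along trajectories gives
\[
\int_Q(N^\eps)^2\dd x\dd t\le\eps K|\Omega|+K\int_Qk(|\bD\bv^\eps|)\dd x\dd t\le C .
\]
We may thus assume that $(\bD\bv^\eps,N^\eps,\nu(\tilde\psi^\eps))$ generates a Young measure, with variables $(\bD,N,\nu)$. We put $\bS:=\nu\bD$. Lemma~\ref{L-slow} and the bound on $N^\eps$ show that $\tilde\psi^\eps-\int\gamma E_{m^\eps,N^\eps}\dd r\to0$ in measure. Hence, for a.e.\ $(t,x)$,
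\begin{equation}\label{nuN}
\nu=\nu\Big(\int_0^\infty\gamma\,E_{m,N}\dd r\Big)\qquad\text{almost surely}.
\end{equation}

\emph{Step 2: what remains of the kinetics.} Let $\chi\in C_c([0,\infty))$, let $\Theta$ be a primitive of $\chi$, and let $\zeta\in C_c^\infty(Q)$. Multiply the differential equation in \eqref{Ricc} by $\chi(N^\eps)\zeta$ and integrate by parts along trajectories. Since $\Theta$ is bounded, this gives
\[
\int_Q\zeta\,\chi(N^\eps)\big(k(|\bD\bv^\eps|)m^\eps-(N^\eps)^2\big)\dd x\dd t=-\eps\int_Q\Theta(N^\eps)(\partial_t\zeta+\bv^\eps\cdot\nabla\zeta)\dd x\dd t\to0 .
\]
The integrand on the left is equi-integrable, because $n<2$. Therefore $\E[\chi(N)(k(|\bD|)m-N^2)]=0$ a.e. Using a countable dense family of functions $\chi$, we obtain for a.e.\ $(t,x)$ the following identity for the conditional expectation:
\[
m\,\E\big[k(|\bD|)\,\big|\,N\big]=N^2 .
\]
Define $z:=\big(\E[\,|\bD|^n\,|\,N]\big)^{1/n}$, which is a function of $N$. Since $k$ is affine in $s^n$, the identity says that $N^2=k(z)m$. By \eqref{EPsi} and \eqref{nuN},
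\begin{equation}\label{nuz}
\nu=\nu_*(m,z)\qquad\text{almost surely}.
\end{equation}
Thus the chains are in equilibrium with the conditional mean $z$ of the shear rate. As $1\le n<2$, Jensen's inequality gives
\begin{equation}\label{Jensen}
\E\big[\,|\bD|\,\big|\,N\big]\le z,\qquad \E\big[\,|\bD|^2\,\big|\,N\big]\ge z^2 .
\end{equation}
By strict convexity, almost sure equality in the second inequality forces $|\bD|=z$ almost surely.

\emph{Step 3: identification of the stress.} Fix a point $(t,x)\in Q_{\rm st}$ at which \eqref{divcurl} and the above relations hold. Write $\bet:=\bD\bv(t,x)$, $b:=|\bet|$ and $\nu_b:=\nu_*(m,b)$. By \eqref{divcurl}, \eqref{nuz} and $\E\bD=\bet$,
\begin{equation}\label{three}
\begin{split}
0&\ge\E\big[(\nu\bD-\nu_b\bet):(\bD-\bet)\big]=\E\big[\nu|\bD|^2-(\nu+\nu_b)\,\bD:\bet+\nu_bb^2\big]\\
&=\E\big[\nu\,(|\bD|^2-z^2)\big]+\E\big[(\nu+\nu_b)(zb-\bD:\bet)\big]+\E\big[(\sigma(m,z)-\sigma(m,b))(z-b)\big].
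\end{split}
\end{equation}
Since $\nu$ is a positive function of $N$, the first two terms in the last line are nonnegative by \eqref{Jensen}. The third is nonnegative by \eqref{stable}. Hence all three vanish. Taking them in turn, we conclude that almost surely
\[
|\bD|=z,\qquad \bD:\bet=|\bD|\,|\bet|,\qquad \sigma(m,z)=\sigma(m,b).
\]
If $b=0$, then $z=0$ and $\bD=\bS=0$. If $b>0$, then $\bD=z\bet/b$ and
\[
\bS=\sigma(m,z)\frac{\bet}{b}=\sigma(m,b)\frac{\bet}{b}=\bS_*(m,\bet).
\]
So $\bS^\eps\to\bS_*(m,\bD\bv)$ in measure on $Q_{\rm st}$. Together with the $L^2$ bound, this proves (i).

Under the hypothesis of (ii), $Q_{\rm st}$ has full measure, and we can pass to the limit in \eqref{NS}. Moreover, $\E[\bS:\bD]=\bS_*(m,\bD\bv):\bD\bv$, so \eqref{energy} is preserved by lower semicontinuity. This proves (ii). If $\sigma(m,\cdot)$ is strictly increasing, then $z=b$. Hence $\bD=\bet$ and $\nu=\nu_b$ almost surely, which proves (iii).

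\subsection{The limit $\eps\to0_+$ in Model II}
The convergences \eqref{basic} hold as before. Put $s^\eps:=|\bD\bv^\eps|$, and write $\nu(\tilde\psi^\eps)=\nu_s+m^\eps\lambda^\eps$ according to \eqref{lambda}. Let $(\bD\bv^\eps,\lambda^\eps)$ generate a Young measure with variables $(\bD,\lambda)$. We claim that, a.e.\ in $Q$,
\begin{equation}\label{passive}
\E\big[(\lambda|\bD|-\lambda_*(b)b)(|\bD|-b)\big]\ge0\qquad\text{for all }b\ge0 .
\end{equation}

Fix $b\ge0$ and a nonnegative $\zeta\in C_c^\infty(Q)$. For $L\ge1$ put $s^\eps_L:=\min(L,\max(s^\eps,L^{-1}))$, with the value $L^{-1}$ for $t<0$. Let $\lambda_L^\eps$ be given by \eqref{lambda} with this truncated history, along the trajectories of $\bv^\eps$. We have $|s^\eps_L-s^\eps|\le L^{-1}(1+(s^\eps)^2)$, and $g$ is Lipschitz. Therefore
\begin{equation}\label{trunc}
\|\lambda_L^\eps-\lambda^\eps\|_{L^1(Q)}\le C/L\qquad\text{uniformly in }\eps .
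\end{equation}
We apply Lemma~\ref{L-pass} on each connected component of $\{t:\zeta^\sharp(t,y)>c\}$, and integrate over $c>0$ and $y\in\Omega$. By the coarea formula, the number of components, integrated over $c$, is at most $\int_0^T|\partial_t\zeta^\sharp|\dd t$. We obtain
\begin{equation}\label{passL}
\int_Q\zeta\,\big(\lambda_L^\eps s_L^\eps-\lambda_*(b)b\big)(s_L^\eps-b)\dd x\dd t\ge-\varrho(\eps)\int_Q|\partial_t\zeta+\bv^\eps\cdot\nabla\zeta|\dd x\dd t .
\end{equation}
For fixed $L$ the right-hand side tends to zero. Next we replace $\lambda_L^\eps$ by $\lambda^\eps$ on the left. For $R\ge1+b$, we estimate the error separately on $\{s^\eps<R\}$ and on $\{s^\eps\ge R\}$. By \eqref{trunc} and the boundedness of $\lambda^\eps$ and $\lambda_L^\eps$, its upper limit as $\eps\to0_+$ is at most
\[
\frac{CR^2}{L}+C\int_Q\E\big[|\bD|^2\mathbf 1_{\{|\bD|\ge R\}}\big]\dd x\dd t .
\]
We let $\eps\to0_+$ in \eqref{passL}, then $L\to\infty$, and then $R\to\infty$. Since $\E|\bD|^2\in L^1(Q)$, dominated convergence shows that the left-hand side of \eqref{passive} has a nonnegative integral against $\zeta$. This proves \eqref{passive} for rational $b$, and by continuity for all $b$.

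Now take $\bet:=\bD\bv(t,x)$ and $b:=|\bet|$. The Cauchy--Schwarz inequality gives
\[
(\lambda\bD-\lambda_*(b)\bet):(\bD-\bet)\ge(\lambda|\bD|-\lambda_*(b)b)(|\bD|-b).
\]
Combining this with \eqref{divcurl} and \eqref{passive}, we get
\[
0\ge\E\big[\big((\nu_s+m\lambda)\bD-\bS_*(m,\bet)\big):(\bD-\bet)\big]\ge\nu_s\,\E|\bD-\bet|^2 .
\]
Hence $\bD\bv^\eps\to\bD\bv$ in $L^\ell(Q)$ for $\ell<2$. The flows preserve measure and converge, so $(s^\eps)^\sharp\to s^\sharp$ in $L^1(Q)$, where $s:=|\bD\bv|$. By \eqref{lambda} and the continuity of translations in $L^1$,
\[
\big\|(\lambda^\eps)^\sharp-\lambda_*(s^\sharp)\big\|_{L^1(Q)}\le C\int_0^\infty{\rm e}^{-a}\int_0^a\big\|(s^\eps)^\sharp(\cdot-\eps u,\cdot)-s^\sharp\big\|_{L^1(Q)}\dd u\dd a\to0 .
\]
By \eqref{flows}, $\nu(\tilde\psi^\eps)\to\nu_*(m,|\bD\bv|)$ in measure. This proves (i) and (iii), and (ii) follows as in Section~\ref{S-I}. The proof of Theorem~\ref{T1} is complete. \hfill$\Box$

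\subsection{Unstable shear rates: proof of Theorem~\ref{T2}}
We use finely mixed shear bands, whose connection with non-monotone flow curves is well known in rheology \cite{Olmsted}. Write $\sigma:=\sigma(m_0,\cdot)$. This function is continuous, vanishes only at $0$, and tends to infinity. In particular, $b>0$. We claim that there are $0<s_1<b<s_2$ with
\[
\sigma(s_1)=\sigma(s_2)=:\sigma_0\ne\sigma(b).
\]
Indeed, \eqref{stable} fails for some $s$. If $s>b$, then $\sigma(s)<\sigma(b)$. We take $s_2=s$ and find $s_1$ by the intermediate value theorem. If $s<b$, then $\sigma(s)>\sigma(b)$. We take $s_1=s$ and find $s_2$ in the same way.

Choose functions $s^\eps(x_2)$ of period $1/2$, with values in $\{s_1,s_2\}$, such that $s^\eps\rightharpoonup^*b$. Let $\iota(x_2):={\rm sign}(\sin2\pi x_2)$, and define
\[
\bv^\eps(x):=\sqrt2\,\be_1\int_0^{x_2}\iota\,s^\eps\dd x_2',\qquad \psi^\eps(x):=\Psi(m_0,s^\eps(x_2)).
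\]
The field $\bv^\eps$ is periodic and solenoidal, its convective term vanishes, and $|\bD\bv^\eps|=s^\eps$. The coordinate $x_2$ is constant along trajectories, so $\psi^\eps$ is a stationary solution of the kinetic equation. The stress is
\[
\bS^\eps=\frac{\sigma_0\,\iota}{\sqrt2}\,(\be_1\otimes\be_2+\be_2\otimes\be_1)=:\overline\bS,
\]
which does not depend on $\eps$. Thus $(\bv^\eps,\psi^\eps)$ is a stationary weak solution for the fixed force $\bef:=-\diver\overline\bS$, and \eqref{energy} holds with equality. Note that $\bef$ is a nonzero element of $V_2^*$.

The velocities converge uniformly to $\bv=\sqrt2\,b\,\be_1\int_0^{x_2}\iota\dd x_2'$. For this field $|\bD\bv|=b$ and $\bS_*(m_0,\bD\bv)=(\sigma(b)/\sigma_0)\,\overline\bS$. Hence $-\diver\bS_*(m_0,\bD\bv)=(\sigma(b)/\sigma_0)\bef\ne\bef$ in $V_2^*$. \hfill$\Box$

\subsection{The limit $\delta\to0_+$: proof of Theorem~\ref{T3}}
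The equilibrium value of $\tilde\psi$ is $(\delta+s)^{-1/2}$, and therefore
\[
\bS_*(1,\bD)=\delta\bD+\bS_\delta(\bD),\qquad \bS_\delta(\bD):=(\delta+|\bD|)^{p-2}\bD+\frac{\tau\bD}{\delta+|\bD|}.
\]
The flow curve is strictly increasing. There is an $\eps_0(\delta)>0$ such that, for $\eps\le\eps_0(\delta)$, the velocity of every weak solution of (P$_\eps$) lies within distance $\delta$, in $L^2(Q)$, of some weak solution of \eqref{limit}. Otherwise a sequence $\eps\to0_+$ would contradict Theorem~\ref{T1}(ii). It thus suffices to prove the assertion for weak solutions $\bu^j$ of \eqref{limit} with $\delta=\delta_j$.

We have
\[
\bS_\delta(\bD):\bD\ge c|\bD|^p-C,\qquad |\bS_\delta(\bD)|\le|\bD|^{p-1}+\tau .
\]
By \eqref{energy}, $\bu^j$ is bounded in $L^\infty(0,T;H)\cap L^p(0,T;V_p)$, and hence in $L^{p(d+2)/d}(Q)$. Also, $\bS_{\delta_j}(\bD\bu^j)$ is bounded in $L^{p'}(Q)$, and $\delta_j\bD\bu^j\to0$ in $L^2(Q)$. Since $p(d+2)/d>2$, the Aubin--Lions lemma gives a subsequence that converges to some $\bv$ in $L^{2\ell}(Q)$ for some $\ell\in(1,2)$, and in $\mathcal C_{\rm weak}([0,T];H)$. Lemma~\ref{L-divcurl} applies with
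\[
\bS^j:=\bS_{\delta_j}(\bD\bu^j),\qquad \bG^j:=\delta_j\bD\bu^j-\bu^j\otimes\bu^j .
\]

The Young measure of $(\bD\bu^j,\bS^j)$ is supported in the graph of the subdifferential of the strictly convex function $\Pi(\bD):=|\bD|^p/p+\tau|\bD|$. At a fixed point of $Q$, choose any $\bS_0\in\partial\Pi(\bD\bv)$. By \eqref{divcurl},
\[
\E\big[(\bS-\bS_0):(\bD-\bD\bv)\big]\le0 .
\]
Strict monotonicity forces $\bD=\bD\bv$ almost surely. The weak limit $\E\bS$ of the stresses therefore lies in the closed convex set $\partial\Pi(\bD\bv)$, which is the relation \eqref{HB}. Passing to the limit in the momentum equation completes the proof. \hfill$\Box$

\begin{Remarkno}
Three questions are left open. The first is the description of the limit in Model I on the set where the shear rate is unstable; Theorem~\ref{T2} shows that the flow curve need not determine the stress there. The second is whether Theorem~\ref{T3} holds without any relation between $\eps$ and $\delta$. Our proof gives no explicit value of $\eps_0(\delta)$. The third is the fast-reaction limit for the polymer-monomer kinetics with length-dependent diffusion considered in \cite{BGSS}. Diffusion couples neighbouring trajectories on the length scale $\sqrt\eps$, so the estimates of Section~\ref{S-apriori} do not apply to that system as they stand.
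\end{Remarkno}

\end{document}
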